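# Stability of Plural Vortices and Their Majorana Modes in Harmonically Trapped Chiral $p$-Wave Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground states of the weak-coupling Ginzburg-Landau functional of a rotating, quasi-two-dimensional $p$-wave superfluid are determined in the limit of low trap frequency. For every $n$, we prove that there is a band in the plane of trap and rotation frequencies where the chiral bulk of each ground state contains exactly $n$ singly quantized vortices. The band edges are obtained through three orders. Each vortex binds a Majorana mode of exponentially small energy, whether its core is singular or split. A harmonic trap can therefore stabilize any prescribed number of Majorana vortices.

**Keywords:** chiral $p$-wave pairing, atomic Fermi gases, critical rotation frequency, vortex core energy, Majorana modes

## 1. Introduction

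A vortex of odd winding number in a spinless $p_x\pm ip_y$ superfluid can bind a Majorana mode, and such vortices obey non-Abelian statistics [1,2]. Using this property requires several well-separated vortices. Whether they occur in the equilibrium state of a trapped atomic gas is a question of energetics.

Tsutsumi and Machida [3], continuing their three-dimensional study [4], minimized the Ginzburg-Landau (GL) functional numerically for three harmonic trap frequencies. They found a narrow region with one singular vortex at the center. Off-centered vortices split into two half-quantum vortices, whose quasi-particle states they left open. They found no region with plural singular vortices and suggested a square well instead.

Further work on this type of functional concerns core structures [5], doubly quantized vortices in charged systems [6], and the existence of an axisymmetric vortex [7]. For a one-component Bose condensate, the successive critical frequencies were derived by Aftalion and Du [8] and proved by Ignat and Millot [9], following Serfaty [10]. Those proofs use the maximum principle and a kinetic energy $|\nabla\psi|^2$. Neither is available here, because the two chiral components are coupled in the gradient terms. Related difficulties arise in anisotropic one-component models [11].

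On the quasi-particle side, Gurarie and Radzihovsky [12] solved the symmetric vortex and argued that the parity of the number of zero modes survives deformation; see also [13]. Plural vortices with prescribed order parameter were studied in [14].

Here we obtain the phase diagram of the functional of [3] for any fixed number of vortices, with no symmetry assumption and with proofs. The main new step is the control of the two-component minimizers. It is strong enough to apply the parity argument of [12] to every vortex of the actual ground state.

The functional and the core energy are introduced in §2. The stability regions and the Majorana modes are established in §3, and §4 gives the conclusions.

## 2. Formulation

### 2.1 Ginzburg-Landau functional

In the units of [3], the order parameter $\Delta(\hat p)=A_x\hat p_x+A_y\hat p_y$ has the free energy density

$$
\begin{aligned}
&-(1-t)|A|^2+\tfrac12|A|^4+\tfrac14|A_iA_i|^2
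+\tfrac35\omega^2r^2|A|^2-\tfrac35\Omega^2r^2(|A|^2+2|A_\theta|^2)\\
&+\tfrac35\big[(D_iA_j)^*D_iA_j+(D_iA_j)^*D_jA_i+|D_iA_i|^2\big],
\end{aligned}
$$

where $D=\nabla-i\Omega r^\perp$ and $r^\perp=(-r_2,r_1)$. We fix $t=T/T_c<1$ and let the trap frequency $\omega$ tend to zero. Put

$$
R^2=\frac{5(1-t)}{3\omega^2},\quad \varepsilon=\frac{3\sqrt2\,\omega}{5(1-t)},\quad \Lambda=\Omega R^2,\quad L=\ln\frac1\varepsilon,\quad \lambda=\ln L .
$$

Thus $R$ is the Thomas-Fermi radius and $\varepsilon R$ is constant. Let $x=r/R$, $\rho=(1-|x|^2)_+$ and $\rho'=(|x|^2-1)_+$.

For $p=(\cos\alpha,\sin\alpha)$, define $u=(u_+,u_-)$ by

$$u_p=u_+e^{i\alpha}+u_-e^{-i\alpha}=\sqrt{2/(1-t)}\,\Delta(p).$$

Write $\partial_p=p\cdot\nabla$, and let $\langle\cdot\rangle$ be the average over $\alpha$. Since $\langle p_ip_jp_kp_l\rangle=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/8$, the free energy is a constant plus $\frac{12}5(1-t)E_\Lambda$, where

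$$
E_\Lambda(u)=\int_{\mathbb R^2}\Big[q(u)-\Lambda x^\perp\!\cdot j(u)+\frac{\langle(|u_p|^2-\rho)^2\rangle+2\rho'|u|^2}{4\varepsilon^2}\Big],\tag{1}
$$

$$
q(u)=\langle|\partial_pu_p|^2\rangle,\qquad j(u)=2\langle p\,\mathrm{Im}(\bar u_p\partial_pu_p)\rangle,\qquad |j|\le2|u|\sqrt q .
$$

With $\partial,\bar\partial=(\partial_1\mp i\partial_2)/2$, we have

$$q(u)=\tfrac12|\nabla u|^2+2\,\mathrm{Re}\big(\overline{\bar\partial u_+}\,\partial u_-\big).$$

In Fourier space the last term is bounded by $\frac12k^2|\hat u_+||\hat u_-|$. Hence, for any cutoff $\chi$,

$$
\int|\nabla u|^2\le4\int q(u),\qquad \int\chi^2|\nabla u|^2\le C\int\big(\chi^2q(u)+|\nabla\chi|^2|u|^2\big).\tag{2}
$$

If $u$ has only one nonzero component $\psi$, then $q=\frac12|\nabla\psi|^2$ and $j=\mathrm{Im}(\bar\psi\nabla\psi)$. For a real vector field $H$, we use

$$
q_H(u)=\langle|(\partial_p-ip\cdot H)u_p|^2\rangle=q(u)-H\cdot j(u)+\langle(p\cdot H)^2|u_p|^2\rangle\ge0.\tag{3}
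$$

The integral $\int|x|^2|u|^2$ is at most $C$ plus $C\varepsilon^2$ times the potential energy. For small $\varepsilon\Lambda$, the bound on $j$ therefore gives

$$E_\Lambda\ge\tfrac12E_0-C\Lambda^2.\tag{4}$$

Minimizers with $u\in H^1$ and $|x|u\in L^2$ exist by the direct method. Lower semicontinuity follows from (3) with $H=\Lambda x^\perp$. They are smooth by elliptic regularity.

### 2.2 Energy of a vortex core

Inside the cloud, put $v=u/\sqrt\rho$. The potential is then $\rho^2W(v)/\varepsilon^2$, with

$$W(v)=\tfrac14\langle(|v_p|^2-1)^2\rangle=\tfrac14(|v|^2-1)^2+\tfrac12|v_+v_-|^2 .$$

Let $e_+=(1,0)$, $e_-=(0,1)$ and $M_\sigma=\{e^{i\varphi}e_\sigma\}$. Then $W\ge c\,\mathrm{dist}(v,M_+\cup M_-)^2$. Define

$$I_\sigma(X)=\min\Big\{\int_{|x|<X}\big(q(V)+W(V)\big):\ V=e^{i\theta}e_\sigma\text{ on }|x|=X\Big\}.$$

Both components are free in the interior, so singular and split cores compete.

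We use two scalar results of Sandier and Jerrard [15].

**(B1)** Finitely many closed discs of total radius $b_0$ can be covered by disjoint closed discs of total radius $b>b_0$, no more in number, with the following property. For each new disc $B$ and each unit-modulus $H^1$ map $f$ on $B$ minus the old discs, $\frac12\int|\nabla f|^2\ge\pi|\deg(f,\partial B)|\ln(b/b_0)$.

**(B2)** Fix $c>0$. If $|f|\ge\frac12$ and $f$ has degree one on $3X/2\le|x|\le2X$, then $\int_{|x|<2X}[\frac12|\nabla f|^2+c(1-|f|^2)^2]\ge\pi\ln X-C$.

**Lemma 1.** *As $X\to\infty$, $I_\sigma(X)-\pi\ln X$ decreases to a finite limit $\gamma_\sigma$.*

*Proof.* Extending a competitor by $e^{i\theta}e_\sigma$ proves monotonicity. Let $V$ be a minimizer, extended in this way, and let $P=\int W(V)$. As in [16], we compare with $V(2x)$:

$$I_\sigma(X/2)\le I_\sigma(X)-\tfrac34P\le I_\sigma(X/2)+\pi\ln2-\tfrac34P.$$

Thus $P\le C$, and $V$ is bounded in $L^4$ on every unit disc. The Euler-Lagrange system is strongly elliptic by (2), with a cubic nonlinearity. Interior and boundary $W^{2,4/3}$ estimates, followed by $W^{2,4}$ estimates, give $|V|+|\nabla V|\le C$.

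Let $\Theta$ be a Lipschitz function equal to $1$ within distance $\frac14$ of $M_{-\sigma}$ and to $0$ beyond distance $\frac12$. Its gradient is supported in $\{W\ge c\}$. Sobolev's inequality gives $\|\Theta(V)\|_2\le C\int|\nabla\Theta(V)|\le C$. Consequently

$$\int\mathrm{dist}(V,M_\sigma)^2\le C\int\big(W(V)+\Theta(V)^2\big)\le C.$$

Cut $V$ off between radii $3X$ and $4X$ to obtain $U$, and put $f=(1-\nabla^2)^{-1}U_\sigma$. For $y=k^2$, minimizing over $\hat U_{-\sigma}$ shows that the Fourier integrand of $\int(q(U)+|U_{-\sigma}|^2)$ is at least

$$\Big(\frac y2-\frac{y^2}{8(y+2)}\Big)|\hat U_\sigma|^2\ \ge\ \frac{y/2+3y^2/4}{(1+y)^2}|\hat U_\sigma|^2 .$$

Therefore

$$\int\big(\tfrac12|\nabla f|^2+\tfrac34|f-U_\sigma|^2\big)\le I_\sigma(X)+C.$$

The kernel of $(1-\nabla^2)^{-1}$ is positive and decays exponentially. So $f$ is bounded, and $f-e^{i\theta}\to0$ uniformly on $3X/2\le|x|\le2X$. On $|x|<2X$,

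$$(1-|f|^2)^2\le C\big(|f-U_\sigma|^2+\mathrm{dist}(V,M_\sigma)^2\big).$$

Now (B2) gives $I_\sigma(X)\ge\pi\ln X-C$. ∎

We put $\gamma=\min(\gamma_+,\gamma_-)$. This pure number is the analogue of the core constant of [17].

## 3. Stability Regions of the Majorana Vortices

Define

$$\mathcal W(z_1,\dots,z_n)=\sum_i|z_i|^2-\sum_{i\ne j}\ln|z_i-z_j|,\qquad w_n=\min\mathcal W,\qquad w_0=0,$$

and, for $n\ge1$,

$$
\boxed{\ \Lambda_n=2\Big[L+(n-1)\lambda+\frac\gamma\pi-n+\frac12+w_n-w_{n-1}\Big],\qquad \Omega_n=\frac{3\omega^2}{5(1-t)}\Lambda_n .\ }\tag{5}
$$

**Theorem 1.** *Fix $n\ge0$, $\delta>0$ and $0<\beta<\frac14$. Suppose $\Lambda_n+\delta\le\Lambda\le\Lambda_{n+1}-\delta$, or $0\le\Lambda\le\Lambda_1-\delta$ if $n=0$. For small $\varepsilon$, every minimizer of $E_\Lambda$ has a chirality $\sigma$ and points $x_1,\dots,x_n$ with the following properties as $\varepsilon\to0$.*

1. *On any fixed disc $|x|\le c_0<1$, outside the discs $B(x_i,\varepsilon^{1-2\beta})$, we have $\mathrm{dist}(v,M_\sigma)+\varepsilon|\nabla v|\to0$ uniformly. The component $v_\sigma$ winds once around each $x_i$.*
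2. *$\mathcal W(\sqrt L\,x_1,\dots,\sqrt L\,x_n)\to w_n$. If $n\ge1$, then $\gamma_\sigma=\gamma$.*
3. *$\min E_\Lambda=\min E_0+\frac\pi2\sum_{k=1}^n(\Lambda_k-\Lambda)+o(1)$.*

The vortices are thus separated by distances of order $R/\sqrt L$, while their cores are smaller than any positive power of $R$.

For the quasi-particles, take the Bogoliubov-de Gennes (BdG) operator in the variable $r$, with $\Pi=-i\nabla$:

$$
\mathcal H=\begin{pmatrix}h&\mathcal D\\ \mathcal D^\dagger&-h^*\end{pmatrix},\qquad
\begin{aligned}h&=\frac{\Pi^2}{2m}-\mu+U-\tfrac12(Y\cdot\Pi+\Pi\cdot Y),\\ \mathcal D&=\tfrac g2(A\cdot\Pi+\Pi\cdot A).\end{aligned}\tag{6}
$$

Here $m,\mu,g>0$ are fixed, and $A$ is the GL minimizer with both components retained. The trap $U$ and the rotation field $Y$ are fixed real multiples of $\omega^2r^2$ and $\Omega r^\perp$. The conjugation $\mathcal C(\Phi_1,\Phi_2)=(\bar\Phi_2,\bar\Phi_1)$ anticommutes with $\mathcal H$.

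**Theorem 2.** *Under the hypotheses of Theorem 1, there are normalized functions $\Phi_i=\mathcal C\Phi_i$, $i=1,\dots,n$, with disjoint supports, such that*

$$\|\mathcal H\Phi_i\|_2\le\exp\!\big(-cR/\sqrt L\big).$$

*Each $\Phi_i$ decays exponentially in $L^2$, at a rate independent of $\varepsilon$, beyond distance $2R\varepsilon^{1-2\beta}$ from $Rx_i$.*

In particular, for any self-adjoint realization of $\mathcal H$, the spectral subspace for $|E|\le\exp(-cR/\sqrt L)$ has dimension at least $n$.

Below, $c$ and $C$ denote constants independent of $\varepsilon$. It suffices to argue along sequences $\varepsilon\to0$, and we pass to subsequences freely. The hypothesis implies $0\le\Lambda\le2L+(2n+1)\lambda$.

### 3.1 Order parameter in the trap

Let $s=L^{-3}$ and $D=\{\rho>s\}$. Let $E^H$ be $E_0$ with $q_H$ in place of $q$, and put

$$G_H(Z)=\int_{Z\cap D}\Big[\rho\,q_H(v)+\frac{\rho^2W(v)}{2\varepsilon^2}\Big],\qquad \mathcal E=\frac12\int_{\rho>\varepsilon^{2/3}}|\nabla\sqrt\rho|^2=O(L).$$

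The next lemma adapts the division method of Lassoued and Mironescu [18].

**Lemma 2.** *For bounded $H$, $E^H(u)\ge\mathcal E+G_H(D)-C$. Also $\min E_\Lambda\le\mathcal E+C$.*

*Proof.* With $\eta=\sqrt\rho$,

$$q_H(u)=\rho\,q_H(v)+\tfrac12|\nabla\eta|^2+\big\langle\partial_p\eta\;\partial_p[\eta(|v_p|^2-1)]\big\rangle.\tag{7}$$

Multiply by a cutoff that rises from $0$ to $1$ on $\varepsilon^{2/3}<\rho<2\varepsilon^{2/3}$. Since $q_H(u)\ge0$, this only lowers the energy. After integration by parts, the last term is bounded by

$$C\int_{\rho>\varepsilon^{2/3}}\frac{\sqrt W}{\rho}\le\int_{\rho>\varepsilon^{2/3}}\Big(\frac{\rho^2W}{2\varepsilon^2}+\frac{C\varepsilon^2}{\rho^4}\Big).$$

The last summand integrates to $O(1)$, which proves the lower bound. For the upper bound, take $u=\min(\sqrt\rho,\varepsilon^{-1/3}\rho)\,e_-$, for which $j=0$. ∎

Call $u$ *admissible* if $E_0(u)\le CL^2$. Minimizers are admissible by (4). From (1), (2) and Lemma 2, an admissible $u$ satisfies

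$$
\begin{gathered}
\|\nabla v\|_{L^2(D)}\le L^C,\qquad \int_DW(v)\le\varepsilon^2L^C,\qquad G_0(D)\le CL^2,\\
\int\langle(|u_p|^2-\rho)^2\rangle\le C\varepsilon^2L^2,\qquad \int_{\rho<4s}(1+|x|^2)|u|^2\le Cs^2 .
\end{gathered}\tag{8}
$$

For the last bound, use the quartic term where $\rho'<s$ and the term $\rho'|u|^2$ elsewhere. Two consequences will be used repeatedly.

- The contribution of $\{\rho<4s\}$ to $L\int(1+|x|)|j(u)|$ is $O(L^2s)=o(1)$.
- On a disc of radius $O(\varepsilon^{1/2})$ in $\{\rho>c\}$, (7) allows us to freeze $\rho$ at its central value, with energy error $o(1)$.

We next locate the vorticity. Part (b) below is an estimate of Jerrard-Soner type [19] for the two-component current.

**Lemma 3.** *For admissible $u$, there is a sign $\sigma$ with $\|\mathrm{dist}(v,M_\sigma)\|_{L^2(D)}\le\varepsilon L^C$. There are also two families of at most $L^C$ disjoint discs in $D$:*

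- *coarse discs $B$, with centers $y_B$ and total radius at most $L^{-10}$;*
- *fine discs inside them, with centers $y_k$, integer degrees $d_k$, and total radius at most $\varepsilon^{1-\beta}$.*

*Let $d_B$ and $m_B$ be the sums of $d_k$ and $|d_k|$ within $B$. Let $Z$ denote the union of the discs being summed over, each enlarged by a length $\ell=\varepsilon L^C$.*

*(a) For any subfamily of fine discs,*

$$\int_Z\rho\,q(v)\ge\pi(\beta L-C\lambda)\sum_k\rho(y_k)|d_k|-o(1).$$

*For the coarse family,*

$$\int_Z\rho\,q(v)\ge\pi\sum_B\rho(y_B)\big[(L-C\lambda)|d_B|+\tfrac12\beta L(m_B-|d_B|)\big]-o(1).$$

*(b) Put $b_1=\varepsilon^{1-\beta}L^K$, with $K$ a large constant. Suppose $\|\nabla\Psi\|_\infty+\|\nabla^2\Psi\|_2\le C/b_1$ on the unit disc. Suppose also $|\Psi|\le CL\rho^2$ and $|\nabla\Psi|\le CL\rho$ for $|x|\ge\frac12$. Then*

$$\int_{|x|<1}\nabla^\perp\Psi\cdot j(v)=-2\pi\sum_kd_k\Psi(y_k)+o(1).$$

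*Proof.* Take $\Theta$ as in Lemma 1, equal to $1$ near $M_+$. By (8),

$$\int_D|\nabla\Theta(v)|\le C\,|\{W\ge c\}|^{1/2}\|\nabla v\|_2\le\varepsilon L^C.$$

By the Poincaré-Sobolev inequality, $\Theta(v)$ is within $\varepsilon L^C$ of a constant in $L^2(D)$. Hence one of the sets $\{\Theta(v)=0\}$ and $\{\Theta(v)=1\}$ has area at most $\varepsilon^2L^C$. Together with the bound on $W$, this determines $\sigma$ and proves the first claim.

Mollify $v$ at scale $\ell$ to obtain $v^\ell$, and put $f=v^\ell_\sigma$. We work on $\{\rho\ge2s\}$. Since $\|\nabla v^\ell_{-\sigma}\|_2\le C\|v_{-\sigma}\|_2/\ell$, a sufficiently large exponent in $\ell$ gives

$$\int\big|q(v^\ell)-\tfrac12|\nabla f|^2\big|\to0.$$

Moreover,

$$\|f-v_\sigma\|_2+\|1-|f|\|_2\le\varepsilon L^C,\qquad \|\nabla f\|_\infty\le L^C/\varepsilon .$$

By Vitali's lemma, $\{|f|\le1-L^{-2}\}$ is covered by at most $L^C$ discs of total radius $\varepsilon L^C$. Apply (B1) to $f/|f|$ twice, growing first to total radius $\varepsilon^{1-\beta}$ and then to $L^{-10}$. Discard the coarse discs not contained in $\{\rho>2s\}$, with their fine discs. The discarded discs lie in $\{\rho<3s\}$.

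The energy $\frac12\int|\nabla f|^2$ is at least $\pi|d_k|(\beta L-C\lambda)$ on a fine disc. On a coarse disc minus its fine discs, it is at least $\pi|d_B|((1-\beta)L-C\lambda)$. By convexity, $q(v^\ell)$ is at most the mollification of $q(v)$. The relative variation of $\rho$ on an enlarged disc is $O(L^{-7})$. Summing proves (a). In particular, $\sum\rho(y_k)|d_k|\le CL$.

For (b), cut $\Psi$ off in $3s<\rho<4s$. By (8) and the last bound, both sides change by $O(L^2s)$. Put $F=\nabla^\perp\Psi$.

The difference $j(v)-\mathrm{Im}(\bar v_\sigma\nabla v_\sigma)$ consists of bilinear terms containing $v_{-\sigma}$. Integrate by parts wherever the only such factor is differentiated. The integral against $F$ is then bounded by

$$C\|F\|_\infty\|v_{-\sigma}\|_2\|\nabla v\|_2+C\|\nabla F\|_2\|v_+v_-\|_2\le\varepsilon L^C/b_1=o(1).$$

Let $f^\sharp=f/\max(|f|,\frac12)$. Up to a gradient,

$$\mathrm{Im}(\bar v_\sigma\nabla v_\sigma)-\mathrm{Im}(\bar f^\sharp\nabla f^\sharp)=\mathrm{Im}\big[(\bar v_\sigma-\bar f^\sharp)\nabla(v_\sigma+f^\sharp)\big].$$

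Since $\operatorname{div}F=0$, this also contributes $o(1)$.

Finally, the curl of $\mathrm{Im}(\bar f^\sharp\nabla f^\sharp)$ is $2\det\nabla f^\sharp$. On the support of $\Psi$ it vanishes outside the fine discs, and its integral over disc $k$ is $2\pi d_k$. Freezing $\Psi$ on each disc costs $CL^{-K}\|\nabla f\|_2^2$, which is $o(1)$ for large $K$. ∎

### 3.2 Rotation dependence

Let $u$ be a minimizer. Let $H$ be bounded, with $\|H\|_4^2\le C/b_1$ and $|H|\le C$ for $|x|\ge\frac12$. Equations (3) and (8) give

$$E_\Lambda(u)=E^H(u)+\int_{|x|<1}\rho(H-\Lambda x^\perp)\cdot j(v)-\frac12\int\rho|H|^2+o(1).\tag{9}$$

Note that $-\rho x^\perp=\nabla^\perp(\rho^2/4)$. We use (9) with two choices of $H$.

#### Step 1: the vortices are few and central

Let $\chi$ rise smoothly from $0$ to $1$ on $[1,2]$. For a constant $\kappa$, put

$$H=\kappa\chi(L^{1/4}|x|)\frac{x^\perp}{|x|^2},\qquad \phi(x)=\int_{|x|}^1\chi(L^{1/4}y)(1-y^2)\frac{dy}y .$$

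Then $\rho H=-\kappa\nabla^\perp\phi$ and $\int\rho|H|^2\le C\lambda$. Also $0\le\phi\le C\lambda\rho^2$, and $\phi\ge\lambda/5$ for $|x|\le L^{-1/4}$.

On the union $Z$ of enlarged coarse discs, replacing $q_H$ by $q$ costs $o(1)$, because $\|u\|_{L^2(Z)}\le CL^{-10}$. Apply Lemma 3(b) to $\Psi=-\kappa\phi+\Lambda\rho^2/4$. Moving each $y_k$ to the corresponding $y_B$ costs $O(L^{-8})$. Lemmas 2 and 3(a) then turn (9) into

$$\sum_Bc_B+G_H(D\setminus Z)\le C\lambda,$$

where, with $\rho_B=\rho(y_B)$,

$$c_B=\pi\rho_B\big[(L-C_1\lambda)|d_B|+\tfrac12\beta L(m_B-|d_B|)\big]+2\pi d_B\big[\kappa\phi(y_B)-\tfrac14\Lambda\rho_B^2\big].$$

The upper bound on $\Lambda$ implies $L-C_1\lambda-\Lambda\rho_B/2\ge L|y_B|^2-C_2\lambda$, with $C_2$ independent of $\kappa$. Fix $\kappa$ so that $2\kappa/5\ge C_2+1$. Treating $d_B\le0$ and $d_B>0$ separately, and in the latter case $|y_B|\lessgtr L^{-1/4}$, gives

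$$c_B\ge c\rho_B\big[(L|y_B|^2+\lambda)d_B^++L(m_B-d_B^+)\big],\qquad d^+=\max(d,0).$$

The fine discs of nonzero degree therefore fall into two groups.

- *Central discs* have $d_k>0$ and $|y_k|^2\le C\lambda/L$. Their total degree $N$ is at most $C$.
- *Edge discs* satisfy $\sum\rho(y_k)|d_k|\le C\lambda/L$. They contribute $O(\lambda^2/L)=o(1)$ in Lemma 3(b).

The bound on $G_H$ also gives $\int_{D\setminus Z}\rho\,q(v)\le C\lambda$, and hence

$$\int|j(u)|\le C\sqrt\lambda.\tag{10}$$

#### Step 2: the vortices are singly quantized and separated

List the central disc centers as $x_1,\dots,x_N$, repeated according to degree, and put $\rho_i=\rho(x_i)$. For $b_1\le b\le\varepsilon^{1/2}$, define $\ln_b|x|=\ln b+\mathfrak l(x/b)$. Here $\mathfrak l$ is a fixed smooth radial function equal to $\ln|x|$ for $|x|\ge1$.

Let $\chi_0$ equal $1$ on $|x|\le\frac14$ and vanish on $|x|\ge\frac12$. Define

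$$H_b=\sum_i\nabla^\perp\ln_b|x-x_i|,$$

$$\psi=\sum_i\Big[\ln|x|+\frac\rho2+\chi_0\big(\rho_i\ln_b|x-x_i|-\ln|x|\big)\Big].$$

Then $\psi=O(\rho^2)$ at the edge, and

$$|\rho H_b-\nabla^\perp\psi|\le C\rho\sqrt{\lambda/L}.\tag{11}$$

Indeed, for $|x|\le\frac14$ the $i$th remainder is the rotation by $90^\circ$ of

$$(|x_i|^2-|x|^2)\nabla\ln_b|x-x_i|+x,$$

which is $O(|x_i|+b)$. For $|x|\ge\frac14$, use $\nabla(\ln|x|+\rho/2)=\rho\nabla\ln|x|$ and expand in $x_i$.

Take $H=H_{b_1}$. By (10), (11) and Lemma 3(b), the current term in (9) equals

$$-2\pi\sum_j\psi(x_j)-\tfrac\pi2\Lambda\sum_j\rho_j^2+o(1).$$

By (11) and integration by parts, $\frac12\int\rho|H|^2=-\pi\sum_j\psi(x_j)+O(1)$. Put

$$S=-\sum_{i\ne j}\ln\max(|x_i-x_j|,b_1)\ge0.$$

Since $1-\rho_i=O(\lambda/L)$, equation (9) becomes

$$E_\Lambda(u)=E^H(u)-\pi N\beta L+\pi S+\pi N(L-\Lambda/2)+O(\lambda).$$

By Lemma 3(a), the enlarged central fine discs contribute at least $\pi N\beta L-C\lambda$ to both $G_H$ and $E^H$. Replacing $q$ by $q_H$ on them costs only $O(L^{1-K})$.

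Let $Z_1$ be the complement of $\bigcup B(x_i,b_1)$. Lemma 2 now gives

$$G_H(Z_1)+\pi S+\pi N(L-\Lambda/2)\le C\lambda,\qquad E^H(u;Z_1)\le\mathcal E+C\lambda.\tag{12}$$

Since $L-\Lambda/2\ge-C\lambda$, we conclude that $G_H(Z_1)\le C\lambda$ and $|x_i-x_j|\ge L^{-C}$ for $i\ne j$. Thus every central vortex has degree one. If $N\ge1$, then also $\Lambda=2L+O(\lambda)$.

#### Step 3: inserting and removing vortices

The edge layer, where the state need not be chiral, has an unknown energy of order one. We eliminate it by comparison with the ground state at rest.

**Lemma 4.** *Let $\tilde v$ be defined on $b'<|x-y|<b''$, where $\varepsilon^{1-\beta}\le b'$, $b''\le\varepsilon^{1/2}$ and $\ln(b''/b')\ge cL$. Suppose*

$$\int\big(q(\tilde v)+\varepsilon^{-2}W(\tilde v)\big)\le C\lambda,\qquad \|\mathrm{dist}(\tilde v,M_\sigma)\|_2\le\varepsilon L^C.$$

*Then there is a radius $b$ such that this energy is $o(1)$ on $b/2<|x-y|<2b$. The trace on $|x-y|=b$ has an extension to that annulus with energy $o(1)$. The extension equals a constant $v_0\in M_\sigma$ on both boundary circles, and differs from $v_0$ uniformly by $o(1)$. The same $b$ may be used for boundedly many centers.*

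*Proof.* Among the order $L$ disjoint annuli of ratio $8$, choose one with energy $O(\lambda/L)$. For several centers, use the sum of the energies. Rescale the annulus to $1<|x|<8$.

By (2), $\tilde v$ is locally bounded in $H^1$. Its limit takes values in $M_\sigma$ and has $q=0$, so it is a constant $v_0$. Applying (2) to $\tilde v-v_0$ gives strong local convergence.

By Fubini's theorem, there is a circle of radius between $2$ and $4$ on which $\tilde v\to v_0$ in $H^1$, hence uniformly, and on which the rescaled potential energy tends to zero. Interpolate $|\tilde v_\sigma|$, $\arg\tilde v_\sigma$ and $\tilde v_{-\sigma}$ linearly in the radius. Near $M_\sigma$, $W$ is comparable to $(|v_\sigma|-1)^2+|v_{-\sigma}|^2$. The interpolation therefore has energy $o(1)$. ∎

Write $\theta_i=\arg(x-x_i)$, $\vartheta=\sum\theta_i$ and $B_i=B(x_i,b)$.

**Lemma 5.** *Let $N\le C$, $|x_i|^2\le C\lambda/L$, $|x_i-x_j|\ge L^{-C}$ and $b_1\le b\le\varepsilon^{1/2}$. Let $u$ be admissible, with $u=e^{i\vartheta}\tilde u$ outside $\bigcup B_i$. Suppose that $E_0(\tilde u)\le\mathcal E+C\lambda$ and $E_0(\tilde u;B_i)=o(1)$. Put*

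$$Q_i=\int_{B_i}\big(q(v)+\rho_i\varepsilon^{-2}W(v)\big).$$

*Then*

$$
\begin{aligned}
E_\Lambda(u)={}&E_0(\tilde u)+\sum_i\rho_i(Q_i-\pi\ln b)-\pi\sum_{i\ne j}\ln|x_i-x_j|\\
&-\frac{\pi N^2}2-\frac{\pi\Lambda}2\sum_i\rho_i^2+o(1).
\end{aligned}\tag{13}
$$

*Proof.* Disc $B_i$ contributes $\rho_iQ_i+o(1)$ to $E_\Lambda(u)$. On the exterior $Z$, we have $\nabla\vartheta=H_b$. Equations (3) and (8) give

$$
\begin{aligned}
E_\Lambda(u;Z)={}&E_0(\tilde u;Z)+\int_Z(H_b-\Lambda x^\perp)\cdot j(\tilde u)\\
&+\int_Z\rho\big(\tfrac12|H_b|^2-\Lambda H_b\cdot x^\perp\big)+o(1).
\end{aligned}
$$

The current integral can be extended over the $B_i$ with error $o(1)$, because $\int_{B_i}|j(\tilde u)|=o(b)$. Lemma 2 gives $G_0(D)\le C\lambda$ for $\tilde u$. Thus $\tilde u$ satisfies (10), and by Lemma 3(a) it has only edge discs. By (11) and Lemma 3(b), the current integral is $o(1)$.

Integration by parts gives $\int\rho H_b\cdot x^\perp=\frac\pi2\sum\rho_i^2+o(1)$, and the discs contribute negligibly even after multiplication by $\Lambda$.

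Finally, use (11) and integrate by parts on $Z$. Near the discs, $\psi=\sum\rho_i\ln|x-x_i|+N\rho/2$. This yields

$$\frac12\int_Z\rho|H_b|^2=-\pi\sum_i\rho_i\ln b-\pi\sum_{i\ne j}\ln|x_i-x_j|-\frac{\pi N^2}2+o(1).$$

Adding the contributions proves (13). ∎

Suppose $Q_i=\pi\ln(b/\varepsilon)+\gamma+o(1)$ and $\Lambda=2L+O(\lambda)$, and put $z_i=\sqrt L\,x_i$. Expanding $\rho_i=1-|x_i|^2$ turns (13) into

$$E_\Lambda(u)=E_0(\tilde u)+\epsilon_N+\pi\big(\mathcal W(z)-w_N\big)+o(1),\tag{14}$$

where

$$\epsilon_N=\pi\Big[N\Big(L+\frac\gamma\pi-\frac\Lambda2\Big)+\frac{N(N-1)}2\lambda-\frac{N^2}2+w_N\Big]=\frac\pi2\sum_{k=1}^N(\Lambda_k-\Lambda).$$

For $N=0$, equation (14) needs no lower bound on $\Lambda$.

#### Step 4: proof of Theorem 1

*Upper bound.* Take a minimizer $u_0$ of $E_0$. Time reversal, $(u_+,u_-)\mapsto(\bar u_-,\bar u_+)$, lets us choose its chirality so that $\gamma_\sigma=\gamma$.

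Place $n$ points at $z_i/\sqrt L$, where $z$ minimizes $\mathcal W$. By Lemma 2, we may apply Lemma 4 to $u_0/\sqrt\rho$ at these points. Replace $u_0$ in each $B_i$ by $\sqrt\rho$ times the inward extension, continued as a constant. The result $\tilde u$ satisfies $E_0(\tilde u)\le\min E_0+o(1)$.

Put $u=e^{i\vartheta}\tilde u$ outside the discs $B(x_i,b/2)$. Inside them, take $v$ to be a rescaled minimizer for $I_\sigma(b\sqrt{\rho_i}/2\varepsilon)$, multiplied by $e^{i(\vartheta-\theta_i)}$ and the matching constant phase. The smooth phase has gradient at most $L^C$, so it changes the energy by $o(1)$. Lemma 1 gives $Q_i=\pi\ln(b/\varepsilon)+\gamma+o(1)$. Hence

$$\min E_\Lambda\le\min E_0+\epsilon_n+o(1).\tag{15}$$

*Lower bound.* For a minimizer $u$, (12) allows us to apply Lemma 4 to $e^{-i\vartheta}v$ on $b_1<|x-x_i|<\varepsilon^{1-2\beta}/2$. Define $\tilde u=e^{-i\vartheta}u$ outside the $B_i$, and fill the discs with $\sqrt\rho$ times the inward extensions. By (12), Lemma 5 applies.

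Next, continue $e^{-i(\vartheta-\theta_i)}v$ from $B_i$ to radius $2b$, using $e^{i\theta_i}$ times the outward extension. The added energy is $\pi\ln2+o(1)$. Up to scaling and a constant phase, the result competes for $I_\sigma(2b\sqrt{\rho_i}/\varepsilon)$. Thus $Q_i\ge\pi\ln(b/\varepsilon)+\gamma_\sigma-o(1)$, and

$$E_\Lambda(u)\ge E_0(\tilde u)+\epsilon_N+N(\gamma_\sigma-\gamma)+\pi\big(\mathcal W(z)-w_N\big)-o(1).\tag{16}$$

For bounded $k$, $\Lambda_{k+1}-\Lambda_k=2\lambda+O(1)>0$. Since $N$ is bounded, the hypothesis gives $\epsilon_N\ge\epsilon_n+\pi\delta/2$ unless $N=n$. Comparing (15) and (16) proves $N=n$ and statements 2 and 3. It also proves

$$E_0(\tilde u)=\min E_0+o(1).\tag{17}$$

*Pointwise structure.* Take any $y$ with $|y|\le c_0$. Apply Lemma 4 to $\tilde u/\sqrt\rho$ between radii $\varepsilon^{3/4}$ and $\varepsilon^{1/2}$ around $y$, and replace the interior by the inward extension. By (17), the removed energy must be $o(1)$.

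Combine this with the small energy on the annuli chosen around the $x_i$. If $|y-x_i|\ge b$ for all $i$, then $v$ has energy $o(1)$ on $B(y,M\varepsilon)$ for each fixed $M$. Here we use $\varepsilon|\nabla\vartheta|\to0$.

In the variable $(x-y)/\varepsilon$, the elliptic estimates used in Lemma 1 bound $u$ locally in $C^{1,1/2}$. The rotation term has coefficients $O(\varepsilon\Lambda)$. Every limit of $v$ has $W=q=0$, so it is a constant in $M_+\cup M_-$. As $y$ was an arbitrary sequence of points, the convergence is uniform.

The region is connected, so Lemma 3 selects $M_\sigma$ throughout. On $\partial B_i$, the map $e^{-i\vartheta}v$ is nearly constant, so the winding number is one. This proves statement 1. ∎

### 3.3 Quasi-particle states

The parity argument and the radial solution below are due to Gurarie and Radzihovsky [12]. We need a version with bounds that are independent of the core. Put $\hat e_\sigma=(1,i\sigma)/\sqrt2$, and fix $A_*>0$.

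**Lemma 6.** *There are $\eta,\kappa,C>0$, depending only on $m,\mu,g,A_*$, with the following property. Let the coefficients of (6) be bounded, with bounded continuous first derivatives. For $|r|\ge r_0\ge1/\eta$, suppose*

$$A=A_*e^{i(\theta+\varphi)}\hat e_\sigma+A',$$

$$|\nabla\varphi|+|A'|+|\nabla A'|+|U|+|Y|+|\nabla Y|\le\eta,$$

*where $\varphi$ is real, bounded and single-valued. Then $\dim\ker\mathcal H$ is odd. Every normalized zero mode satisfies*

$$\|e^{\kappa(|r|-2r_0)}\Phi\|_{H^1(|r|>2r_0)}\le C.$$

*Proof.* For constant $A=A_*e^{i\alpha}\hat e_\sigma$ and $U=Y=0$, the symbol of $\mathcal H^2$ is

$$(k^2/2m-\mu)^2+g^2A_*^2k^2/2\ge c(1+k^2)^2.$$

Use a quadratic partition of unity at scale $M$. On each exterior piece, $\mathcal H$ differs from such a constant operator by $O(\eta M)$ as a map $H^2\to L^2$. The commutators are $O(1/M)$. Choosing $M$ large and then $\eta$ small gives

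$$\|\Phi\|_{H^2}\le C\|\mathcal H\Phi\|_2\quad\text{if }\operatorname{supp}\Phi\subset\{|r|>3r_0/2\}.\tag{18}$$

With local compactness, this shows that the self-adjoint operator $\mathcal H$ is Fredholm.

For a zero mode $\Phi$, apply (18) to $\zeta e^{\kappa\Xi}\Phi$. Here $\zeta$ rises from $0$ to $1$ between $3r_0/2$ and $2r_0$, and $\Xi$ is a bounded smooth approximation to $(|r|-2r_0)_+$. The commutator with the weight is $O(\kappa)$ and is absorbed. The commutator with $\zeta$ is bounded by an interior estimate in the exterior region. Removing the bound on $\Xi$ proves the decay.

Along a norm-continuous Fredholm path, the number of eigenvalues in a small interval around zero is locally constant. The nonzero ones are paired by $\mathcal C$, so the parity of the kernel is constant.

Changing the coefficients on a bounded set preserves the Fredholm property. So does scaling $\varphi,A',U,Y$ to zero, by (18). We may therefore assume $U=Y=0$ and

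$$\mathcal D=\tfrac12\{iF(|r|)e^{i\theta},\ \Pi_1+i\sigma\Pi_2\}.$$

Here $F\ge0$ vanishes near the origin and equals $F_\infty>0$ far away.

Put $\nu=(1+\sigma)/2$. The operator $J=L_z-\nu\,\mathrm{diag}(1,-1)$ commutes with $\mathcal H$, and $\mathcal C$ exchanges the sectors $\pm J$. Only $J=0$ affects the parity. In this sector, a $\mathcal C$-invariant zero mode has the form $(e^{i\nu\theta}f,e^{-i\nu\theta}\bar f)$, where

$$-\frac1{2m}\Big(f''+\frac{f'}r-\frac{\nu^2f}{r^2}\Big)-\mu f+F\bar f'+\frac12\Big(F'+\frac Fr\Big)\bar f=0.$$

Write $\mathrm{Re}f=e^{m\int F}y_1$ and $\mathrm{Im}f=e^{-m\int F}y_2$. Both $y_1$ and $y_2$ solve

$$-y''-\frac{y'}r+\frac{\nu^2}{r^2}y+(m^2F^2-2m\mu)y=0.$$

The solutions regular at the origin form a one-dimensional space. Since $\mu>0$, every nonzero solution grows or decays at an exponential rate strictly below $mF_\infty$. Normalizability forces $y_1=0$ and allows the regular $y_2$. The sector $J=0$ thus contains exactly one zero mode. ∎

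The lemma imposes no condition on the zeros of either component inside the core. In particular, an isolated pair of half-quantum vortices of total winding one has an exact Majorana zero mode.

*Proof of Theorem 2.* Put $r_0=R\varepsilon^{1-2\beta}$ and $r_1=cR/\sqrt L$, so that $1\ll r_0\ll r_1$. By statement 2 of Theorem 1, the discs $B(Rx_i,2r_1)$ are disjoint for small $c$. On them, $U$, $Y$, $\nabla Y$ and $1-\rho$ tend uniformly to zero.

By statement 1, the hypotheses of Lemma 6 hold on $r_0\le|r-Rx_i|\le2r_1$, with $A_*=\sqrt{1-t}$. Between radii $r_1$ and $2r_1$, cut off $A',U,Y$ and interpolate $\varphi$ to a constant. The oscillation of $\varphi$ there is $o(r_1)$, so the smallness condition is preserved.

We obtain an operator on the whole plane that agrees with $\mathcal H$ on $B(Rx_i,r_1)$. By Lemma 6, it has a zero mode, which can be chosen $\mathcal C$-invariant. Multiply this mode by a real cutoff supported in $B(Rx_i,r_1)$ and equal to one on $B(Rx_i,r_1/2)$, and normalize. The result satisfies

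$$\|\mathcal H\Phi_i\|_2\le Ce^{-\kappa(r_1/2-2r_0)},$$

and has the stated decay. ∎

### 3.4 Trapping dependence

The first bands can be written explicitly. We have $w_1=0$. For $n\ge2$, the inequality $\sum_{i<j}|z_i-z_j|^2\le n\sum|z_i|^2$ gives

$$\mathcal W\ge\sum_{i<j}\Big(\frac{|z_i-z_j|^2}n-\ln|z_i-z_j|^2\Big)\ge\binom n2(1-\ln n).$$

Equality holds for a centered pair at distance $\sqrt2$ and for a centered equilateral triangle of side $\sqrt3$. Hence $w_2=1-\ln2$ and $w_3=3-3\ln3$, and

$$\Lambda_1=2L+\frac{2\gamma}\pi-1,\qquad \Lambda_2-\Lambda_1=2\ln\frac L2,\qquad \Lambda_3-\Lambda_2=2\ln\frac{4L}{27}.$$

The width of the single-vortex band is therefore

$$\frac{6\omega^2}{5(1-t)}\Big[\ln\frac L2+o(1)\Big],$$

independently of the core energy. Its relative width is asymptotically $\lambda/L$, which is consistent with the narrow region found in [3].

In terms of the deconfinement frequency $\Omega_c=\omega/\sqrt3$,

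$$\Omega_n/\Omega_c=\sqrt{3/2}\;\varepsilon\Lambda_n\to0.$$

Thus any fixed number of vortices enters the chiral bulk far below $\Omega_c$, once the trap is shallow enough. The lowest trap frequency in [3] corresponds to $\varepsilon\approx0.021$ and $L\approx3.9$. We do not claim that (5) is quantitatively accurate at such small $L$.

## 4. Conclusions

For each fixed $n$, a sufficiently shallow harmonic trap has a band of rotation frequencies in which every ground state contains exactly $n$ singly quantized vortices in its chiral bulk. The band edges are given by (5), with error $o(\omega^2)$. The positions asymptotically minimize $\mathcal W$.

Every one of these vortices carries a Majorana mode, with energy bounded by $\exp(-cR/\sqrt L)$. Splitting of the core does not remove it. This answers the quasi-particle question left open in [3], and shows that plural Majorana vortices do not require a square well.

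We have not evaluated $\gamma_\pm$ or decided whether the optimal core is singular. The BdG operator is built from the GL minimizer and is not solved self-consistently. Neither the vortex count nor the existence of the modes depends on which core is optimal.
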